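\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The inhomogeneous Littlewood problem with a uniform shift]{The rate of approximation in the inhomogeneous Littlewood problem with a uniform shift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J83; 11J20; 42A16; 28A78.}
\keywords{Littlewood conjecture, Dvoretzky covering, badly approximable numbers}

\begin{abstract}
Fix a badly approximable $\beta$ and a real $\zeta$. We ask for which $\psi$ the inequality $n\|\alpha n-\eta\|\,\|\beta n-\zeta\|<\psi(\log n)$ has infinitely many solutions for all $\eta$ at once. The best known rate was $C/\log n$. For a set of badly approximable $\alpha$ of full dimension we gain a factor $\exp((\log\log n)^\theta)$, for every $\theta<1$, which is more than independent random points achieve. We also show that for $\zeta=0$ no real $\alpha$ gains a power of $\log n$. For $\zeta=0$ and Lebesgue almost all $\alpha$ we find the exact threshold. Let $\psi(t)=o(1/(t\log t))$ be non-increasing and put $\kappa=\limsup_{x\to\infty}\int_x^{e^x}\psi$. Then every shift is approximable if $\kappa>1/4$, and the exceptional shifts have Hausdorff dimension $1-4\kappa$ if $\kappa<1/4$.
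\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the inequality
\begin{equation}\label{main}
n\,\|\alpha n-\eta\|\cdot\|\beta n-\zeta\|<\psi(\log n),
\end{equation}
where $\|\cdot\|$ is the distance to the nearest integer. The numbers $\beta$ and $\zeta$ are fixed, and we look for $\alpha$ such that \eqref{main} has infinitely many solutions $n\ge1$ for \emph{every} shift $\eta$. Equivalently, the arcs with centres $\alpha n$ and radii $\psi(\log n)/(n\|\beta n-\zeta\|)$ should cover each point of the circle infinitely often. We show that for many badly approximable $\alpha$ the right-hand side can be taken to be
\begin{equation}\label{rate}
\frac{1}{\log n\cdot\exp((\log\log n)^{\theta})},\qquad \theta<1,
\end{equation}
and that the exponent $1$ of $\log n$ is optimal. We also determine the threshold for typical $\alpha$, including its constant.

The problem comes from Littlewood's conjecture, that $\liminf n\|\alpha n\|\|\beta n\|=0$ for all $\alpha,\beta$. Gallagher \cite{Gal} showed that almost all pairs satisfy it with a factor $(\log n)^2$ to spare. A counterexample would have both coordinates in the null set $\Bad$ of badly approximable numbers. For $\beta\in\Bad$, Pollington and Velani \cite{PV} obtained the rate $1/\log n$ on a subset of $\Bad$ of dimension one. Uniformity in the shifts goes back to a question of Cassels, answered by Shapira \cite{Sha} and quantified by Gorodnik and Vishe \cite{GV}.

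The version \eqref{main} was introduced by Haynes, Jensen and Kristensen \cite{HJK}, who reached $(\log n)^{-1/2+\eps}$; see also \cite{CZ}. Using maximal gaps of dilated lacunary sequences, Chow and Technau \cite{CT} obtained $(\log\log n)^{3+\eps}/\log n$, and Stefanescu \cite{Ste} lowered the exponent to $2+\eps$. The almost sure order of these gaps has since been found by Peres and Yang \cite{PY}. Hauke, Shubin, Stefanescu and Zafeiropoulos \cite{HSSZ} replaced gaps by coverings and proved the rate $C/\log n$. They posed the problem of finding the fastest rate valid on a subset of $\Bad$ of dimension one.

All these results on \eqref{main} restrict $n$ to a lacunary sequence on which $n\|\beta n-\zeta\|$ is bounded. For such a sequence and typical $\alpha$, the order $1/\log n$ cannot be improved \cite{HSSZ}. To predict what the other integers contribute, the authors of \cite{HSSZ} replaced $\alpha n$ by independent uniform points. In that model they showed that covering is governed, up to unspecified constants, by the quantity $\kappa$ defined below. Our metric theorems confirm this prediction for the actual sequence $\alpha n$, and identify the critical value as $1/4$. On the other hand, \eqref{rate} corresponds to an integrable $\psi$, for which covering fails in the model. So the model does not give the right answer for sets of full dimension.

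Two questions remain open. We do not locate the best rate for sets of full dimension more precisely than between \eqref{rate} and $(\log n)^{-1-\eps}$. Nor do we decide whether covering holds at $\kappa=1/4$.

\section{Main Results}

Let $\mathcal L$ be the set of irrational $\beta$ whose continued fraction denominators satisfy $\sup_i(\log q_i)/i<\infty$. It contains $\Bad$ and almost every real number. Our first theorem gives the improved rate.

\begin{thm}\label{A}
Let $\beta\in\mathcal L$ and $\zeta\in\R$. There is a set $G\subseteq\Bad$ with $\dim_HG=1$ such that, for all $\alpha\in G$, $\eta\in\R$ and $\theta<1$, the inequality
\[
n\,\|\alpha n-\eta\|\cdot\|\beta n-\zeta\|<\frac{1}{\log n\cdot\exp((\log\log n)^{\theta})}
\]
has infinitely many solutions.
\end{thm}

The second theorem shows that $\theta=1$ is impossible in general. It makes no assumption on $\alpha$.

\begin{thm}\label{B}
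Let $\beta\in\Bad$ and $\eps>0$. For every $\alpha\in\R$ there is an $\eta\in\R$ with
\[
\liminf_{n\to\infty}\,n(\log n)^{1+\eps}\,\|\alpha n-\eta\|\cdot\|\beta n\|>0.
\]
\end{thm}

We turn to typical $\alpha$.

\begin{defin}
A \emph{rate function} is a non-increasing $\psi:[0,\infty)\to(0,\infty)$ with $\psi(t)=o(1/(t\log t))$ as $t\to\infty$. We put
\[
\kappa=\kappa(\psi)=\limsup_{x\to\infty}\int_x^{e^x}\psi(t)\,dt .
\]
The \emph{exceptional set} $X_\psi(\alpha)$ consists of the $\eta$ for which \eqref{main} has only finitely many solutions.
\end{defin}

\begin{thm}\label{C}
Let $\psi$ be a rate function, and let $\mu$ be a probability measure on $[0,1]$ with $|\widehat\mu(h)|\ll(1+|h|)^{-\tau}$ for some $\tau>0$.
\begin{enumerate}
\item For $\beta\in\mathcal L$ there is a constant $C(\beta)$ such that, for every $\zeta\in\R$, if $\kappa>C(\beta)$ then $X_\psi(\alpha)=\emptyset$ for $\mu$-almost all $\alpha$.
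\item For $\beta\in\Bad$ and $\zeta=0$ the condition $\kappa>1/4$ suffices. In this case, if $\kappa\le1/4$, then $\dim_HX_\psi(\alpha)\le1-4\kappa$ for $\mu$-almost all $\alpha$.
\end{enumerate}
\end{thm}

For Lebesgue measure the second part is sharp.

\begin{thm}\label{D}
Let $\beta\in\Bad$, $\zeta=0$, and let $\psi$ be a rate function with $\kappa<1/4$. Then $\dim_HX_\psi(\alpha)=1-4\kappa$ for Lebesgue almost all $\alpha$.
\end{thm}

For example, let $\beta\in\Bad$, $\zeta=0$ and $j\ge3$, and write $\log^{(j)}$ for the $j$-fold logarithm. For almost all $\alpha$, the rate $1/(\log n\cdot\log^{(2)}n\cdots\log^{(j)}n)$ holds for all shifts. If the last factor is raised to the power $1+\eps$, it fails for a set of shifts of dimension one. Divergence of $\int^\infty\psi$ is not enough for covering, since it is compatible with $\kappa=0$.

\smallskip
Notation: We write $\T=\R/\Z$, $e(x)=e^{2\pi ix}$ and $y_n=n\|\beta n-\zeta\|$. The $\ell^1$-norm of a trigonometric polynomial is that of its coefficients, and $|\nu|$ is the total mass of a measure $\nu$. Implied constants may depend on $\beta,\mu,\eps$, and we assume $\tau\le1$. We often use that a rate function satisfies
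\begin{equation}\label{slow}
\int_x^{x^C}\psi(t)\,dt\to0\qquad(x\to\infty)\quad\text{for each fixed }C>1.
\end{equation}

\section{A covering estimate}

\subsection{Lattice points}
For $P=(n,p)\in\R^2$ put $L(P)=n\beta-p$ and $\delta(P)=L(P)-\zeta$. Call an integer $s\ge0$ \emph{regular} if no non-zero $(q,p)\in\Z^2$ has $|q|\le c_0e^s$ and $|L(q,p)|\le c_0e^{-s}$. Here $c_0=c_0(\beta)>0$ is small.

If $\beta\in\Bad$, every $s$ is regular. If $\beta\in\mathcal L$, the regular integers have lower density $\varrho>0$. Indeed, if $\log q_i\le\Lambda i$, then at least $(m-1)/2$ indices $i\le m$ have $q_{i+1}\le e^{2\Lambda}q_i$. For these, $s=\lfloor\log q_i\rfloor\le\Lambda m$ is regular with $c_0=e^{-2\Lambda-2}$, and each $s$ arises from at most four indices.

For regular $s$, the unimodular lattice of points $(qe^{-s},L(q,p)e^s)$ has a fundamental domain of bounded diameter. Hence, for all $Y>0$,
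\begin{equation}\label{hom}
\#\{(q,p)\ne0:\ |q|\le Ye^s,\ |L(q,p)|\le Ye^{-s}\}\ll Y^2.
\end{equation}
Let $S(s)$ be the set of $P=(n,p)\in\Z^2$ with $n\ge1$ and $e^{2s}\le n/|\delta(P)|<e^{2s+2}$, and put $y(P)=n|\delta(P)|$. In the rescaled coordinates, the condition $y\le Y$ cuts out a translate of a fixed region of area $2$ dilated by $\sqrt Y$. So for $Y\ge1$,
\begin{equation}\label{count}
\#\{P\in S(s):y(P)\le Y\}=2Y+O(\sqrt Y),\qquad
\sum_{\substack{P\in S(s)\\1\le y(P)\le Y}}\frac1{y(P)}=2\log Y+O(1).
\end{equation}

\subsection{The probability of missing a shift}
Given $k$ and $\psi$, we say that $\alpha$ \emph{misses} $\eta$ if \eqref{main} has no solution with $\log n\ge k^4$ and $1\le y_n\le e^k$.

\begin{prop}\label{cover}
Let $\beta\in\mathcal L$, $\zeta\in\R$, $\eps>0$, and let $\mu$ be as in Theorem \ref{C}. There are $c=c(\beta)>0$ and $K=K(\beta,\eps)$ such that the following holds for all large integers $k$. Let $\psi$ be non-increasing on $[k^4,\infty)$, with $\psi(t)\le1/t$ and with values in $\{0\}\cup[e^{-k/2},1]$. Suppose $I:=\int_{k^5}^\infty\psi\ge k^{-1/2}$. Then for every $\eta$,
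\[
\mu\{\alpha:\alpha\text{ misses }\eta\}\le3e^{-ckI}.
\]
If $\beta\in\Bad$, $\zeta=0$ and $\|g\eta\|\ge1/k$ for $1\le g\le K$, then $c$ may be replaced by $4-\eps$.
\end{prop}

\begin{proof}
\textbf{Step 1: Blocks.}
For $j\ge0$ let $T_j$ be the first regular integer in $[k^4+jk^2,k^4+(j+1)k^2)$, and skip $j$ if there is none. Block $j$ consists of the points $P\in S(s)$ with $1\le y(P)\le e^k$, where $s$ is regular, $\psi(s+k)>0$ and
\[
T_j+10k\le s\le k^4+(j+1)k^2-10k.
\]
For these points $y(P)=y_n$ and $s\le\log n\le s+k$. Give $P$ the radius $r_P=\psi(s+k)/y_n\in[e^{-3k/2},k^{-4}]$ and the mass $2r_P$.

By \eqref{count}, each $s$ contributes mass $(4k+O(1))\psi(s+k)$. So each block has mass $O(1/k)$. Omitting $O(k)$ values of $s$ from every block costs $O(I+\log k)=o(kI)$ in total. By monotonicity, the total mass is at least $(4\varrho-o(1))kI$, where $\varrho=1$ if $\beta\in\Bad$.

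\textbf{Step 2: Resonances.}
Fix a block, and put $T=T_j$ and $H=e^{2k}$. Two distinct points $P,P'$ of the block \emph{resonate} if $|hn-h'n'|\le e^{T-3k}$ for some integers $|h|,|h'|\le H$, not both zero. Both are then non-zero. Put $g=h-h'$ and $u=hP-h'P'$. Then
\[
|L(u)-g\zeta|=|h\delta(P)-h'\delta(P')|\le e^{-T-7k}.
\]
If $g=0$, regularity of $T$ gives $u=0$ and $P=P'$. Hence $g\ne0$. For a second resonance with data $(\tilde g,\tilde u)$, regularity gives $\tilde gu-g\tilde u=0$. So the rational point $P_0=u/g$ is the same for all resonances in the block. We have $h(P-P_0)=h'(P'-P_0)$, so resonating points lie on a common ray from $P_0$. If $\zeta=0$, regularity gives $u=0$; thus $P_0=0$ and $hn=h'n'$.

If the block has a resonance, we thin it as follows. For resonating points $n'\ge n/(2H)$, so $|\delta(P')|\le2He^k|\delta(P)|$, and therefore $|\delta(P_0)|\le e^{6k}|\delta(P)|$. Discard all points with $e^{-6k}|\delta(P_0)|\le|\delta(P)|<|\delta(P_0)|$. They involve only $O(k)$ values of $s$. Every remaining resonating point has $|\delta(P)|\ge|\delta(P_0)|$.

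Write such a point as $P=P_0+xw$, with $w\in\Z^2$ primitive and $x>0$, and discard it if $x>K$. Suppose $P\in S(s)$, $y(P)\le Y$ and $i<x\le i+1$. By \eqref{hom} there are $O(Y/i^2)$ possible $w$, and each gives at most one $P$. So $O(Y/K)$ such points are discarded, and the proportion of mass lost is $O(1/K)$.

Each ray now carries at most $K$ resonating points. In the general case we fix $K=K(\beta)$, split the block into $K$ classes without resonances, and keep the heaviest class. The total mass is then $\gg_\beta kI$.

In the special case we take $K$ large and keep all remaining points. A resonating pair has the form $xw,x'w$ with distinct integers $1\le x,x'\le K$. The conditions $\|\alpha n-\eta\|<r_P$ and $\|\alpha n'-\eta\|<r_{P'}$ are then incompatible, since together they give $\|(x-x')\eta\|\le2Kk^{-4}$.

\textbf{Step 3: Fourier analysis.}
Fix a smooth $\omega$ supported in $(-1,1)$, with $0\le\omega\le1$ and $\int\omega$ close to $2$. Truncate the Fourier series of $\sum_m\omega((x+m)/r_P)$ at degree $H$, and call the result $\omega_P(x)$. The truncation error is $O(e^{-100k})$. Put
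\[
f_j(\alpha)=\sum_{P\text{ kept in block }j}\omega_P(\alpha n-\eta),\qquad Q_j=(1-f_j)^2+e^{-10k},\qquad m_j=\int_0^1f_j .
\]
Then $Q_j\ge0$, and $Q_j(\alpha)\ge1$ if $\alpha$ misses $\eta$. In $\int_0^1f_j^2$, the diagonal contributes at most $m_j$ and the non-resonating pairs at most $m_j^2$. Resonating pairs contribute only truncation errors. There are at most $e^{k/2}$ blocks and $m_j=O(1/k)$, so
\[
\int_0^1Q_j\le1-m_j+m_j^2+2e^{-10k},\qquad \prod_j\int_0^1Q_j\le2\exp\Big(-(1-o(1))\sum_jm_j\Big).
\]

The polynomial $Q_j$ has $\ell^1$-norm at most $e^{3k}$. By Step 2 its non-zero frequencies exceed $e^{T_j-3k}$ in modulus, whereas $\prod_{i<j}Q_i$ has degree at most $2e^{T_j-7k}$. Expand $\prod_jQ_j$, and group the terms by the last factor in which a non-constant term is chosen. This gives
\[
\Big|\int\prod_jQ_j\,d\mu-\prod_j\int_0^1Q_j\Big|\ll\sum_{j\ge0}e^{3k(j+1)}e^{-\tau(k^4+jk^2-3k)}\ll e^{-k^3}.
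\]
Since $I\le k$, both assertions follow.
\end{proof}

\section{A faster rate on a set of full dimension. Proof of Theorem \ref{A}.}

The construction has two phases. Proposition \ref{cover} uses only the first digits of $\alpha$, and it reduces the number of uncovered intervals of length about $e^{-k}$ to $\exp(k-k^{1-o(1)})$. These are few enough to be hit one at a time, by prescribing a sparse set of later digits.

Fix $0<\sigma<1$ and a small $\eps>0$. By Kaufman's construction \cite{Kau} (see also \cite{CT}), there is a probability measure $\mu$ on a compact subset of $\Bad\cap[0,1]$ which has polynomial Fourier decay and satisfies $\mu(J)\ll|J|^\sigma$ for all intervals $J$. For $0<\theta<1$ put $\psi_\theta(t)=t^{-1}\exp(-(\log t)^\theta)$.

\begin{lem}\label{weight}
Let $\nu=w\mu$ be a probability measure with $w\in C^\infty(\T)$, $w\ge0$. For large $k$ there are smooth functions $W_k\ge0$ on $\T$ such that:
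\begin{enumerate}
\item for $\alpha\in\operatorname{supp}W_k$ and every $\eta$, inequality \eqref{main} with $\psi=\psi_\theta$ has a solution with $\log n\ge k^4$;
\item $W_k\nu\to\nu$ weakly as $k\to\infty$;
\item $\int_JW_k\,d\mu\ll|J|^{\sigma-\eps}$ for all intervals $J$, uniformly in $k$.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Step 1: Thinning.}
For smooth $\chi$ we have $|\widehat{\chi\mu}(h)|\ll\|\chi\|_{C^3}(1+|h|)^{-\tau}$. So Proposition \ref{cover} applies to $\nu$ and the function $\frac13\psi_\theta\mathbf 1_{t\le k^6}$, for which $I=k^{-o(1)}$. Take a net of $\lceil k^8e^k\rceil$ equally spaced shifts, and fix $\theta'\in(\theta,1)$. By Markov's inequality, outside a set of $\nu$-measure $o(1)$, every $\alpha$ misses at most
\[
M=\lfloor\exp(k-k^{\theta'})\rfloor
\]
points of the net. Call such $\alpha$ good.

Take a smooth partition of unity $(\chi_b)$ on $\T$ with $O(e^{k^7})$ members, supported on arcs of length $e^{-k^7}$ and having $C^3$-norm $O(e^{3k^7})$. Keep those $b$ whose arc contains a good point $\alpha_b$. Choose a list $\eta_{b,1},\dots,\eta_{b,M}$ containing all net points missed by $\alpha_b$.

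\textbf{Step 2: Hitting the remaining shifts.}
By \eqref{count}, for each large regular $s$ there is an $n$ with $y_n\ll1$ and $\log n=s+O(1)$. Using every $2k^9$-th regular integer, we obtain $n_1,\dots,n_M$ with
\[
y_{n_i}\ll1,\qquad ik^9\le\log n_i\ll ik^9,\qquad n_{i+1}\ge e^{k^9}n_i .
\]
Let $\Phi\ge0$ be a rescaled smooth bump on $\T$ of mean one, supported in $\|x\|\le e^{-k}$. Define
\[
W_k(\alpha)=\sum_{b\text{ kept}}\chi_b(\alpha)\prod_{i=1}^M\Phi(\alpha n_i-\eta_{b,i}).
\]

Let $\alpha$ lie in the support of the $b$-th summand, and let $\eta_0$ be a net point nearest to $\eta$. Suppose first that $\alpha_b$ does not miss $\eta_0$. The solution $n$ has $\log n\le k^6$ and $y_n\le e^k$. Passing from $(\alpha_b,\eta_0)$ to $(\alpha,\eta)$ changes the left side of \eqref{main} by $O(k^{-8})=o(\psi_\theta(k^6))$, so $n$ is a solution for $\psi_\theta$. Otherwise $\eta_0=\eta_{b,i}$ for some $i$. Then
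\[
y_{n_i}\|\alpha n_i-\eta\|\ll e^{-k},\qquad\psi_\theta(\log n_i)\ge\exp\big(-k+k^{\theta'}-k^\theta-O(\log k)\big),
\]
so $n_i$ is a solution. This proves (1).

\textbf{Step 3: The effect on the measure.}
Truncate $\Phi$ at degree $e^{2k}$ and add $e^{-10k}$. The resulting polynomial $\Phi^+$ satisfies $\Phi\le\Phi^+\le\Phi+2e^{-10k}$ and has $\ell^1$-norm at most $e^{3k}$. Expanding as in Step 3 of Proposition \ref{cover}, we get for smooth $\chi\ge0$, $0\le j<M$ and $S\subseteq\{j+1,\dots,M\}$ that
\begin{equation}\label{riesz}
\int\chi\prod_{i\in S}\Phi^+(\alpha n_i-\eta_{b,i})\,d\mu=(1+O(e^{-9k}))\int\chi\,d\mu+O\big(\|\chi\|_{C^3}\,n_{j+1}^{-\tau/2}\big).
\end{equation}
The difference between the products of the $\Phi^+$ and of the $\Phi$ is at most $2e^{-10k}$ times the sum of the $M$ products of the $\Phi^+$ with one factor omitted. Now apply \eqref{riesz} with $j=0$ and $\chi=fw\chi_b$, for a fixed smooth $f\ge0$. The kept $\chi_b$ sum to one at every good point, so $\int fW_k\,d\nu\to\int f\,d\nu$. This proves (2).

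For (3), let $|J|=e^{-u}$. Take a smooth majorant $f\le1$ of $\mathbf 1_J$, supported in $3J$, with $\|f\|_{C^3}\ll e^{3u}$. Let $j$ be the number of $i$ with $\log n_i\le20u/\tau$. The product of the first $j$ factors is at most $e^{3kj}\le e^{\eps u}$. To the other factors, if any, apply \eqref{riesz} with $\chi=f\chi_b$. Since $n_{j+1}^{-\tau/2}\le e^{-\tau k^9/4-5u}$, we obtain $\int_JW_k\,d\mu\ll e^{\eps u}(\mu(3J)+e^{-2u})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\nu_0=\mu$. Obtain $\nu_{i+1}$ by normalising $W_{k_i}\nu_i$, where Lemma \ref{weight} is used with $\theta=1-1/(i+2)$ and a large $k_i\ge i$. The density of $\nu_i$ with respect to $\mu$ is bounded. By (3) there is therefore an $\ell_i>0$, independent of $k_i$, such that $\nu_{i+1}(J)\le|J|^{\sigma-2\eps}$ for $|J|\le\ell_i$. As $\nu_i$ has no atoms, (2) lets us choose $k_i$ so that $\nu_{i+1}(J)\le\nu_i(J)+2^{-i}\ell_i$ for all intervals $J$.

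Hence $\nu_i(J)\ll|J|^{\sigma-2\eps}$ uniformly in $i$, and any weak limit satisfies the same bound. Its support has dimension at least $\sigma-2\eps$. This support lies in $\Bad$ and in every $\operatorname{supp}W_{k_i}$, so by (1) its points have the asserted property. Let $\sigma\to1$ and $\eps\to0$.
\end{proof}

\section{An obstruction for every $\alpha$. Proof of Theorem \ref{B}.}

\subsection{A majorant}
Let $\beta\in\Bad$ and $\zeta=0$, so that $y_n\gg1$. Fix a Schwartz function $g\ge\mathbf 1_{[-1,1]}$ with $\widehat g$ supported in $[-1,1]$. For $N\ge1$ and $\delta,r>0$ put
\[
\Lambda_\alpha=\{(h,l,h\alpha+l\beta-m):h,l,m\in\Z\},\quad B=\{(h,l,x):|h|\le\tfrac1r,\ |l|\le\tfrac1\delta,\ |x|\le\tfrac1N\}.
\]
Poisson summation gives
\begin{equation}\label{major}
F(\eta):=\sum_{n,p,q\in\Z}g\Big(\frac nN\Big)g\Big(\frac{\beta n-p}\delta\Big)g\Big(\frac{\alpha n-q-\eta}r\Big)=\sum_{v=(h,l,x)\in\Lambda_\alpha\cap B}c_ve(-h\eta),
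\end{equation}
with $c_v\ll N\delta r$. We have $F\ge0$, and $F(\eta)\ge1$ if some $1\le n\le N$ satisfies $\|\beta n\|\le\delta$ and $\|\alpha n-\eta\|\le r$. If $N\delta\gg1$, then each value of $h$ occurs in $O(1)$ vectors $v$, because $\beta\in\Bad$.

\subsection{The proof}
We may assume $\eps<1$. The forbidden arcs can cluster heavily. However, we show that each family of arcs depends on the digits of $\eta$ in only three short ranges, and that each range matters for few families.

\textbf{Step 1: Families of arcs.}
Let $T$ run through the powers of two exceeding a large $T_0$, and put $p=T^{-1-\eps}$. For integers $T\le t<2T$ and $-O(1)\le b\le t$, the \emph{family} $(t,b)$ consists of the arcs $\|\alpha n-\eta\|\le pe^{-b}$ with $e^{t-1}<n\le e^t$ and $e^{b-1}<y_n\le e^b$. We call $T$ its size. It suffices to find an $\eta$ outside all these arcs.

Let $B(t,b)$ be the box $B$ with $N=e^t$, $\delta=e^{b-t+1}$ and $r=pe^{-b}$. Call the family \emph{degenerate} if $T^{-4}B(t,b)$ contains a non-zero $(h,l,x)\in\Lambda_\alpha$. Then $h\neq0$, since $\beta\in\Bad$. From
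\[
h\eta\equiv h(\eta-\alpha n)+nx-l\beta n\pmod 1
\]
we see that $\|h\eta\|\le3T^{-4}$ on all arcs of the family. In this case put $f(\eta)=\sum_mg(T^4(h\eta-m)/3)$, which has mean $O(T^{-4})$. For a non-degenerate family put $f=F$, which has mean $O(p)$. In both cases $f\ge1$ on the arcs, and $f$ has degree at most $e^{3T}$. We need two further facts.

\smallskip
(a) \emph{The $\ell^1$-norm of $f$ is $O(T^{12})$, and the moduli of its non-zero frequencies lie in three intervals of the form $[x,T^{20}x]$.}

This is clear for degenerate families. Otherwise $\#(\Lambda_\alpha\cap RB)\ll(RT^4)^3$ for $R\ge1$, by packing. This gives the norm bound. By the pigeonhole principle, it also shows that any four vectors of $\Lambda_\alpha\cap B$ satisfy a non-trivial integer relation with coefficients $O(T^{12})$. So there cannot be four frequencies with $|h_{i+1}|>T^{20}|h_i|>0$.

\smallskip
(b) \emph{For each $a\ge0$, only $O(T\log T)$ non-degenerate families of size $T$ have a frequency with $e^a\le|h|<e^{a+1}$.}

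Let $(t,b)$ have such a frequency, coming from a vector $v$, and consider $(t-s,b-2s)$ with $s\ge4\log T$. If $e^{b-2s}/p\ge T^4e^{a+1}$, then $v$ makes this family degenerate. If $e^{b-2s}/p<e^a$, its box is too narrow to contain such a frequency. So each of the $O(T)$ lines $2t-b=\text{const}$ contains $O(\log T)$ of the families in question.

\smallskip
\textbf{Step 2: Relevant steps.}
Put $\gamma=\eps/4$ and $A_i=\lfloor i^{1+\gamma}\rfloor$. We will choose nested dyadic intervals $J_i$ of length $2^{-A_i}$, starting with $J_0=[0,1]$. Step $i$ is \emph{relevant} for a family if its $f$ has a frequency with $T^{-20}2^{A_{i-1}}\le|h|\le T^{20}2^{A_i}$. At any other step, the averages of $f$ over $J_{i-1}$ and $J_i$ differ by $O(T^{-8})$, whatever the choice of $J_i$.

Relevant steps satisfy $i\le5T$. By (a), a family has at most $d_T\ll(\log T)^{1/(1+\gamma)}$ of them. Let $\mathcal S(T,i,j)$ be the set of families of size $T$ whose $j$-th relevant step is $i$. By (b), and since there are $O(T^2)$ degenerate families,
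\begin{equation}\label{load}
\sum_{\mathcal S(T,i,j)}\int_0^1f\ll pT^{1+\gamma}\log T+T^{-2}=o(T^{-\eps/2}).
\end{equation}

\textbf{Step 3: A random choice.}
Call a candidate for $J_i$ admissible if, for all $T$ and $j\le d_T$, the average of $\sum_{\mathcal S(T,i,j)}f$ over it is at most $(\log T)^3$ times the average over $J_{i-1}$. By Markov's inequality, the proportion of inadmissible candidates is at most $\sum_Td_T(\log T)^{-3}\le1/2$. Choose $J_i$ uniformly among the admissible ones.

For a family, let $M_r$ be the average of $f$ over the interval chosen at its $r$-th relevant step, and let $M_0=\int_0^1f$. Put
\[
S_r(T,i,j)=\sum_{\mathcal S(T,i,j)}M_r\quad(0\le r\le j),\qquad\theta_r=T^{-\eps/2}(\log T)^{5r}.
\]
Let $\Omega_r(T)$ be the event that $S_r(T,i,j)\le\theta_r$ for all $i$ and all $j\ge r$. By \eqref{load}, $\Omega_0(T)$ always holds.

Fix $i',j$ and $1\le r\le j$. Write $S_r(T,i',j)=\sum_i\xi_i$, where $\xi_i$ collects the families whose $r$-th relevant step is $i$. The conditional law of $J_i$ is at most twice the uniform law. Hence
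\begin{align*}
\sum_i\E[\xi_i\mid J_{i-1}]&\le2S_{r-1}(T,i',j)+O(T^{-5}),\\
0\le\xi_i&\le(\log T)^3\big(S_{r-1}(T,i,r)+O(T^{-5})\big).
\end{align*}
On $\Omega_{r-1}(T)$ both right-hand sides are at most $\Xi=2(\log T)^3\theta_{r-1}$. As $e^x\le1+2x$ on $[0,1]$, the partial products of
\[
\exp\big((\min(\xi_i,\Xi)-2\E[\xi_i\mid J_{i-1}])/\Xi\big)
\]
form a supermartingale. So the probability that $\Omega_{r-1}(T)$ holds and $S_r(T,i',j)>\theta_r$ is at most $\exp(2-\frac12\log^2T)$. The sum of these bounds over $i',j,r$ and $T>T_0$ is less than one.

Thus some sequence $(J_i)$ satisfies all the $\Omega_r(T)$. Let $\eta$ be its limit point. Since $d_T\log\log T=o(\log T)$, every family has $f(\eta)\le\theta_{d_T}+O(T^{-7})<1$. So $\eta$ lies in none of the arcs. \qed

\section{The metric problem for general measures. Proof of Theorem \ref{C}.}

There is nothing to prove if $\kappa=0$. Fix $0<\kappa'<\kappa$ and a small $\eps>0$, and put
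\[
\psi_k=(1-\eps)\,\psi\,\mathbf 1_{\{\psi\ge e^{-2\eps k}\}}.
\]
The truncation changes $\int_{k^5}^{e^{\eps k}}\psi$ by at most $e^{-\eps k}$. So by \eqref{slow}, $\int_{k^5}^\infty\psi_k\ge(1-\eps)\kappa'$ for an infinite sequence of integers $k$. We consider only these $k$.

Take a net of $\lceil e^{(1+3\eps)k}\rceil$ equally spaced shifts. If $\alpha$ does not miss a net point for $\psi_k$, then the same $n$ solves \eqref{main} for $\psi$ and for every $\eta$ within $e^{-(1+3\eps)k}$ of that point. By Proposition \ref{cover}, the expected number of missed net points is
\begin{equation}\label{net}
\ll\exp\big((1+3\eps-c(1-\eps)\kappa')k\big).
\end{equation}
If $\kappa>1/c$, we can make this tend to zero. By Fatou's lemma, $\mu$-almost every $\alpha$ then misses no net point for infinitely many $k$. This proves (1).

For (2), count only the net points $\eta_0$ with $\|g\eta_0\|\ge1/k$ for $1\le g\le K$. For them \eqref{net} holds with $c=4-\eps$. If $\eta\in X_\psi(\alpha)$ is irrational, then for all large $k$ its nearest net point is of this kind and is missed. Hence almost surely no such $\eta$ exists if $\kappa>1/4$. For $\kappa\le1/4$, Markov's inequality and the Borel--Cantelli lemma give
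\[
\dim_HX_\psi(\alpha)\le1-4\kappa'+O(\eps)
\]
almost surely. Finally, the first assertion of Proposition \ref{cover} shows that each rational $\eta$ almost surely lies outside $X_\psi(\alpha)$. Let $\kappa'\to\kappa$ and $\eps\to0$. \qed

\section{Sharpness for the Lebesgue measure. Proof of Theorem \ref{D}.}

By Theorem \ref{C}, only the lower bound remains. We reveal the binary digits of $\alpha$ in stages and build a measure on the uncovered shifts. Long arcs are removed by the martingale method of Kahane \cite{Kah}. Short arcs depend on too many common digits for this. We remove them locally, in the spirit of Peres and Schlag \cite{PS}, and use the large sieve to show that they rarely take more than their share of the mass.

\subsection{Some prerequisites}
We use the inequality of Montgomery and Vaughan \cite{MV} and its dual. If the reals $\xi_i$ are $\Delta$-separated and $J$ is an interval, then
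\begin{align}
\int_J\Big|\sum_ic_ie(\xi_ix)\Big|^2dx&\ll(|J|+\Delta^{-1})\sum_i|c_i|^2,\label{MV1}\\
\sum_i|\widehat f(\xi_i)|^2&\ll(|J|+\Delta^{-1})\|f\|_2^2\qquad(\operatorname{supp}f\subseteq J).\label{MV2}
\end{align}

Adding $(1+t)^{-2}$ to $\psi$, we may assume $\psi(t)\gg t^{-2}$. Fix a small $\eps>0$ such that
\[
\kappa_1=(1+7\eps)(1+\eps)(4\kappa+\eps)<1 .
\]
Let $\mathcal D$ be the set of $\alpha\in[0,1)$ with
\[
\|h\alpha+l\beta\|\ge\frac{c_1}{|h|(1+|l|)\log^3(2+|h|+|l|)}\qquad(h,l\in\Z,\ h\ne0).
\]
Its measure tends to one as $c_1\to0$, by a union bound. Fix $c_1$, and then a large integer $D_0$. \emph{In this section $o(\cdot)$ refers to $D_0\to\infty$, uniformly in all later parameters.}

A \emph{cell of level $a$} is a dyadic arc of length $2^{-a}$. Put $\varphi(t)=\psi(t\log2)$. For $2^t\le n<2^{t+1}$ let $r_n=\varphi(t)/y_n$, and define $a$ by $2^{-a}\le\eps r_n<2^{1-a}$. We say that $n$ has \emph{type} $(t,a)$. We consider only types that occur and have $t+a>D_0$, which omits finitely many $n$. Since $1\ll y_n\le n$, these types satisfy
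\[
t\le2^a,\qquad a\le t+3\log_2t\le2t .
\]
In particular $t$ and $a$ tend to infinity with $D_0$.

As in \eqref{count}, at most $2Y\log2+O(\sqrt Y)$ integers $n\in[2^t,2^{t+1})$ have $y_n\le Y$. So a type contains $O(2^a\varphi(t))$ integers, and its mass $p(t,a)=\sum2r_n$ is $O(\varphi(t))$. By partial summation, for fixed $t$ any $m$ consecutive levels have total mass at most $(4m\log^22+O(1))\varphi(t)$. By \eqref{slow},
\begin{equation}\label{sums}
\log2\sum_{a/2\le t\le2^a}\varphi(t)\le\kappa+o(1),\qquad\sum_{a/2\le t\le2a^{10}}\varphi(t)=o(1)
\end{equation}
for the levels $a$ that occur. Since also $\sum_{t\le2^{A'}}\varphi(t)\ll\log A'$, it follows that
\begin{equation}\label{mass}
\sum_t\sum_{A<a\le A'}p(t,a)\le(4\kappa+\eps)(A'-A)\log2+o(A').
\end{equation}

\subsection{The construction}
Let $R_j$ be the least power of two exceeding $D_j^{1/2}(\log D_j)^{1/4}$, and put $D_{j+1}=D_j+R_j$. \emph{Stage $j$} treats the types with $D_j<t+a\le D_{j+1}$. They have $t\ge D_j/3$. Writing $D=D_j$ and $R=R_j$, we have
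\begin{equation}\label{param}
j=o(R),\qquad D/R=o(R),\qquad R^2\varphi(D/4)=o(1),\qquad\sum_jD_j^{-2/3}=o(1).
\end{equation}

Let $\F_j$ be generated by the dyadic intervals of length $2^{-D_j-1}$ for $\alpha$, and let $\alpha_j$ be the left endpoint of the one containing $\alpha$. For $n$ of type $(t,a)$ in stage $j$, let $U_n$ be the union of the cells of level $a$ that meet the arc $B(n\alpha_{j+1},r_n+2^{-a})$. It is $\F_{j+1}$-measurable, and
\[
B(n\alpha,r_n)\subseteq U_n\subseteq B(n\alpha,(1+3\eps)r_n).
\]
Let $U(t,a)$ be the union of the $U_n$ of type $(t,a)$. A type of stage $j$ is \emph{short} if $a>D^{1/10}$. Otherwise it is \emph{long} if $t\ge D+D^{1/8}$, and \emph{early} if not.

The \emph{grid} $A_1<A_2<\cdots$ of stage $j$ consists of the powers of two up to $R$ and the positive multiples of $R$. It is contained in all earlier grids, and $A_{i+2}\le4A_i$. \emph{Group $i$} consists of the short types of the stage with $A_{i+1}<a\le A_{i+2}$. Its \emph{windows} are the cells of level $A_i$, and its \emph{weight} $q$ is the sum of $\varphi(t)$ over its types. By \eqref{param}, $q=o(1)$. A group is \emph{low} if $A_i\le D^{1/10}$, and \emph{high} otherwise. There are $O(1)$ non-empty low groups, and they have $q\le D^{-1/3}$.

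We define $\F_j$-measurable measures $m_j$ on $\T$. Let $m_{-2}=m_{-1}=m_0$ be Lebesgue measure, with $\F_{-2},\F_{-1}$ trivial. Let $C_1$ be the constant in Step 2 below, and $C_2=2000C_1$. A window $w$ of a group in stage $j$ is \emph{bad} if
\[
m_{j-2}(w\cap U(t,a))>2C_1\varphi(t)\,m_{j-2}(w)
\]
for some type of the group. We obtain $m_{j+1}$ from $m_j$ by three operations.
\begin{itemize}
\item[(I)] Let $V$ be the union of the long $U(t,a)$, and let $\pi(\eta)=\mathbb P(\eta\in V\mid\F_j)$. Multiply the measure by $\mathbf 1_{\T\setminus V}/(1-\pi)$.
\item[(II)] Treat the groups in turn. In each window of group $i$ that is not bad, delete the sets $U(t,a)$ of the group. Also delete each cell of level $A_{i+1}$ that thereby loses more than half its mass. Rescale the window to its previous mass, but by a factor of at most $1+C_2q$.
\item[(III)] Delete all bad windows and all early $U(t,a)$. Then run through the grid levels greater than $D^{1/10}$, from fine to coarse, and delete each cell that has lost more than half its mass since the start of (III).
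\end{itemize}
Thus $m_{j+1}$ vanishes on all $U_n$ of stages at most $j$. The long types have total mass $O(RD^{1/10}\varphi(D))$, so $\pi\le D^{-1/3}$. Operation (I) preserves the measure in conditional expectation, and the other two do not increase the total mass. Hence $\E|m_j|\le1$. If $\ell_j\ge0$ denotes the mass lost in (II) and (III), then $\sum_j\E\ell_j\le1$.

\subsection{The estimates}
\textbf{Step 1: Regularity.}
The mass of a cell of level $A'$ can be increased only by (I), by a factor $1+O(\sup\pi)$, and by groups whose windows have level less than $A'$, by a factor $1+C_2q$. We call this the \emph{growth bound}.

Let $w$ be a cell of grid level $A>D^{1/10}$, and let $J\subseteq w$ be a cell of level $A'$. Assume that so far every high group has restored the mass of its windows in (II). As long as $w$ has positive mass, the ratio $m(J)/m(w)$ changes as follows.
\begin{itemize}
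\item Operation (I), and groups with $A_{i+2}\le A$, leave it unchanged.
\item The group with $A_{i+1}=A$, and operation (III), each multiply it by at most $2$.
\item Groups with $A\le A_i<A'$ multiply it by at most $1+C_2q$. Those with $A_i\ge A'$ leave it unchanged.
\end{itemize}
Take for $w$ a window of a high group $i$, and let $A'=A_{i+2}$. Since $m_{j-2}$ the ratio has grown by at most $2\cdot4^3$. So if $w$ is not bad, (II) deletes a proportion at most $512C_1q$ of its mass, and the rescaling restores it. By induction, high groups never lose mass in (II).

Now fix any non-empty group $i$ of stage $j$, and put $\rho=A_{i+1}-A_i\ge D^{1/10}/4$. We claim that, for each window $w$ and each cell $J\subseteq w$ of level $A_{i+2}$,
\begin{equation}\label{reg}
m_{j-2}(J)\le\Theta_w\frac{|J|}{|w|},\qquad
\Theta_w=\begin{cases}2^{o(\rho)}m_{j-2}(w),&A_i\ge R,\\2^{o(\rho)}|w|,&A_i<R.\end{cases}
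\end{equation}
In the first case $\rho=R$, and we apply the list above to all earlier stages. We have $4^j=2^{o(R)}$. The groups that matter contain only short types on $O(R)$ levels, so their total weight is $o(R)$ by \eqref{sums}. In the second case $\rho=A_i$, and we use the growth bound. The groups contribute $2^{o(\rho)}$ by \eqref{sums}. The operations (I) contribute $\exp(O(\sum_{t\le2D}t^{1/10}\varphi(t)))=2^{o(\rho)}$. This proves \eqref{reg}, and in both cases $\E\sum_w\Theta_w\le2^{o(\rho)}$.

\smallskip
\textbf{Step 2: Bad windows are rare.}
Fix a type $(t,a)$ of group $i$ and a window $w$. Then $2\rho\le a$ and $2^{\rho-a}\le|w|$. Restrict $\alpha$ to a dyadic interval $\mathcal J$ of length $2^{\rho-t-a}$. This fixes $m_{j-2}$, because $t+a-\rho>D_{j-2}$ when $j\ge2$.

Let $f$ be the density obtained by averaging $m_{j-2}|_w$ over cells of level $a$. By \eqref{reg}, $\|f\|_2^2\le\Theta_w^2/|w|$. Apply \eqref{major} with $N=2^{t+1}$, $\delta\asymp\varphi(t)2^{a-t}$ and $r\asymp2^{-a}$. With $C_1=C_1(\beta,\eps)$, this gives
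\begin{equation}\label{err}
m_{j-2}(w\cap U(t,a))\le C_1\varphi(t)\Big(m_{j-2}(w)+\sum_{h\in\mathcal H(\alpha)}|\widehat f(h)|\Big),
\end{equation}
where $\mathcal H(\alpha)$ is the set of non-zero first coordinates of points of $\Lambda_\alpha\cap B$.

Let $\mathcal H$ be the union of the $\mathcal H(\alpha)$ over $\alpha\in\mathcal J\cap\mathcal D$. Since $1+1/\delta\le D^{O(1)}2^{t-a}$, the definition of $\mathcal D$ gives $|h|\ge2^aD^{-O(1)}$ for $h\in\mathcal H$. For distinct $h,h'\in\mathcal H$ and any $\alpha\in\mathcal J\cap\mathcal D$, some $|l|\le2/\delta$ satisfies $\|(h-h')\alpha+l\beta\|\ll2^{\rho-t}$. Hence $|h-h'|\ge2^{a-\rho}D^{-O(1)}$, and $\#\mathcal H\le2^\rho D^{O(1)}$. By Cauchy--Schwarz and \eqref{MV2},
\[
\sum_{h\in\mathcal H}|\widehat f(h)|\le2^{\rho/2}D^{O(1)}\Theta_w .
\]

Fix $h\in\mathcal H$. As $\alpha$ runs through $\mathcal J$, the number $h\alpha$ runs through an interval of length $O(2^{\rho-t})$. The numbers $m-l\beta$ with $|l|\le1/\delta$ are $\gg\min(1,\delta)$ apart, so at most $D^{O(1)}$ of them come within $1/N$ of this interval. Therefore $h\in\mathcal H(\alpha)$ holds on a subset of $\mathcal J$ of measure at most $D^{O(1)}/(N|h|)\le2^{-\rho}D^{O(1)}|\mathcal J|$.

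So the sum in \eqref{err}, multiplied by $\mathbf 1_{\mathcal D}$, has average at most $2^{-\rho/2}D^{O(1)}\Theta_w$ over $\mathcal J$. If this type makes $w$ bad, that sum exceeds $m_{j-2}(w)$. Summing over windows and types, we obtain
\begin{equation}\label{bad}
\E\big[\mathbf 1_{\mathcal D}\,m_{j-2}(\text{bad windows of group }i)\big]\le2^{-\rho/2+o(\rho)}.
\end{equation}

\textbf{Step 3: Little mass is lost.}
By the growth bound, the mass of a window of group $i$ grows between $m_{j-2}$ and (III) by at most $\exp(O(RA_{i+2}\varphi(D/4)))=2^{o(\rho)}$. In (III), each coarser grid level at most doubles the deleted mass. There are $o(\rho)$ such levels, by \eqref{param}. So by \eqref{bad}, bad windows cause an expected loss $O(D^{-1})$ on $\mathcal D$.

For an early $n$ we have $n\ge2^{D_{j-2}+1}$ when $j\ge2$, and so $\E\,m_{j-2}(U_n)\ll r_n$. By the growth bound, the expected loss from early types is $O(D^{1/8+1/10}\varphi(D/4))=O(D^{-2/3})$.

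It remains to consider (II) for a low group. Let $m$ be the measure just before it is treated. On cells of level at most $4D^{1/10}$ we have $m\le(1+O(D^{-1/3}))m_{j-2}$. So the mass deleted from a window $w$ that is not bad is at most $8C_1q\,m_{j-2}(w)$. After rescaling, the loss is at most $C_2q\,(m_{j-2}(w)-m(w))_+$. Summed over $w$, this is at most
\[
C_2q\big((1+O(D^{-1/3}))|m_{j-2}|-|m|\big),
\]
which has expectation $\ll D^{-2/3}+D^{-1/3}\E(\ell_{j-2}+\ell_{j-1}+\ell_j)$; here $\ell_{-2}=\ell_{-1}=0$. Using \eqref{param} and $\sum\E\ell_j\le1$, we conclude that
\begin{equation}\label{loss}
\E\Big[\mathbf 1_{\mathcal D}\sum_j\ell_j\Big]=o(1).
\end{equation}

\textbf{Step 4: Energy.}
Let $\mathcal E_A(m)=\sum m(J)^2$, summed over the cells $J$ of level $A\ge0$. Fix such a cell, and put $\nu=(1-\pi)^{-1}m_j|_J$. After (I) the mass of $J$ is $|\nu|-\nu(V)$. Given $\F_j$, this has mean $m_j(J)$ and variance at most $\E[\nu(V)^2\mid\F_j]$.

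Let $V'$ be the part of $V$ coming from levels $a\le(1+\eps)A$, and let $p_{A,j}$ be the total mass of those types. Then
\[
\E[\nu(V')^2\mid\F_j]\le|\nu|\,\E[\nu(V')\mid\F_j]\le(1+4\eps)p_{A,j}|\nu|^2.
\]

For a level $a>(1+\eps)A$, let $q_{a,j}$ be the sum of $\varphi(t)$ over the long types $(t,a)$ of stage $j$. These contain $O(2^aq_{a,j})$ integers $n$. Majorising each $U_n$ by a periodised dilate of $g$, we bound $\sum_n\nu(U_n)$ by $O(q_{a,j}|\nu|)+Y_a$, where
\[
Y_a(\alpha)=\sum_n\ \sum_{0<|h|\ll2^a}c_h\widehat\nu(h)e(hn\alpha),\qquad c_h\ll2^{-a}.
\]

Suppose two frequencies here satisfy $|hn-h'n'|\le2^{D+1}$. Let $p,p'$ be the integers nearest to $\beta n,\beta n'$, and put $u=h(n,p)-h'(n',p')$. Then $|L(u)|\ll2^{2a-D-D^{1/8}}$, and $\beta\in\Bad$ forces $u=0$. So $(n,p)=xv$ and $(n',p')=x'v$ for one primitive $v$, with $hx=h'x'$ and $x^2\ll y_n\ll2^a$. By the divisor bound, each frequency occurs at most $2^{o(a)}$ times. Distinct frequencies are $2^{D+1}$-separated. Since $\sum_{|h|\ll2^a}|\widehat\nu(h)|^2\ll2^a\mathcal E_a(\nu)$, inequality \eqref{MV1} gives
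\[
\E[|Y_a|^2\mid\F_j]\le2^{o(a)}q_{a,j}\,\mathcal E_a(\nu).
\]
Also $\sum_aq_{a,j}\le D^{-1/3}$. Combining the levels by Cauchy--Schwarz with weights $a^2$, we get
\begin{multline}\label{var}
\E[\nu(V)^2\mid\F_j]\le\big((1+7\eps)p_{A,j}+O(D^{-2/3})\big)m_j(J)^2\\
+\sum_{a>(1+\eps)A}2^{o(a)}q_{a,j}\,\mathcal E_a(m_j|_J).
\end{multline}

Put $e_A(j)=\E\,\mathcal E_A(m_j)$. Let $q^*_{A,j}$ be the total weight of the groups of stage $j$ whose windows have level less than $A$. For a suitable constant $C$, let
\[
\lambda_{A,j}=\exp\big((1+7\eps)p_{A,j}+CD_j^{-2/3}+2C_2q^*_{A,j}\big),\qquad Z_A(j)=\prod_{j'<j}\lambda_{A,j'}.
\]
By \eqref{var} and the growth bound,
\[
e_A(j+1)\le\lambda_{A,j}\Big(e_A(j)+\sum_{a>(1+\eps)A}2^{o(a)}q_{a,j}\,e_a(j)\Big).
\]
By \eqref{sums} and \eqref{mass}, we have $\sum_jq_{a,j}\ll1$ and $Z_a(j)/Z_A(j)\le2^{\kappa_1(a-A)+o(a)}$ for $a\ge A$. By \eqref{param}, $Z_0(j)=1+o(1)$.

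We claim that $e_A(j)\le2^{1-A}Z_A(j)$ for all $A$ and $j$. Initially $e_A(0)=2^{-A}$. If the claim holds up to stage $j$, then summing the recursion gives
\[
\frac{e_A(j+1)}{Z_A(j+1)}\le2^{-A}+2^{-A}\sum_{\substack{a>(1+\eps)A\\a\ge\log_2D_0}}2^{-(1-\kappa_1)(a-A)+o(a)}.
\]
Here $a-A\ge\eps a/2$, so the sum is $o(1)$ and the claim follows. In particular,
\begin{equation}\label{energy}
e_A(j)\ll2^{-(1-\kappa_1)A+o(A)}.
\end{equation}

\textbf{Step 5: Conclusion.}
The sequence $|m_j|+\sum_{j'<j}\ell_{j'}$ is a martingale starting at $1$. By \eqref{var} with $A=0$ and by \eqref{energy}, its total variance is $o(1)$. Doob's inequality and \eqref{loss} show that $\inf_j|m_j|\ge1/2$ with probability at least $|\mathcal D|-o(1)$.

Fix $0<\sigma<1-\kappa_1$. For large $D_0$, \eqref{energy} shows that the quantities
\[
\iint\|\eta-\eta'\|^{-\sigma}\,dm_j(\eta)\,dm_j(\eta')\ll\sum_{A\ge0}2^{\sigma A}\mathcal E_A(m_j)
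\]
have bounded expectation. By Fatou's lemma they are almost surely bounded along a subsequence. So with probability at least $|\mathcal D|-o(1)$, some weak limit of the $m_j$ is non-zero and has finite $\sigma$-energy. This limit vanishes on all but finitely many of the open arcs $B(n\alpha,r_n)$. As $r_n\ge\psi(\log n)/y_n$, it is carried by $X_\psi(\alpha)$, and hence $\dim_HX_\psi(\alpha)\ge\sigma$. Letting $D_0\to\infty$, then $c_1\to0$, and finally $\eps\to0$ and $\sigma\to1-4\kappa$ completes the proof. \qed

\end{document}
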